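\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\X}{\mathcal{X}}

\title{A Simple $O^*(6.75^n)$-Time Algorithm for the\\
Maximum-Cardinality Weakly Stable Matching Problem\\
with Ties and Incomplete Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyazaki and Tamaki recently showed that a largest weakly stable matching in an
instance with ties, incomplete lists and $n$ agents per side can be computed in
$O^*(22.74^n)$ time. We give a short, self-contained proof of this theorem,
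which also lowers the bound to $O^*(6.75^n)$. The proof uses no auxiliary
stable matching instances, no rotations, and no known bound on the number of
stable matchings.
\end{abstract}

\section{Introduction}

In the stable marriage problem of Gale and Shapley~\cite{GS}, $n$ men and $n$
women are to be paired off so that no two people would both rather be with each
other than with their partners. In Stable Marriage with Ties and Incomplete
lists (SMTI), an agent may rank several candidates equally and may reject
others outright. A matching is then called weakly stable if no acceptable pair
would both strictly gain by deviating. Such a matching always exists, as one
sees by breaking the ties and running the Gale--Shapley algorithm. However,
weakly stable matchings can differ in size, and \textsc{Max-SMTI}, the problem
of finding a largest one, is NP-hard~\cite{IMMM,MIIMM}.

Miyazaki and Tamaki~\cite{MT} gave the first single-exponential algorithm for
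\textsc{Max-SMTI}. It takes $O^*(22.74^n)$ time, where $O^*$ hides polynomial
factors. The algorithm guesses the set of matched agents, guesses the
capacities of an auxiliary Hospitals/Residents instance, and lists the stable
matchings of that instance by means of rotations. Its analysis depends on a
substantial external result, the exponential upper bound on the number of
stable matchings. We show that all of these steps can be avoided.

\bigskip
\noindent
{\bf Our results.}
The following theorem is obtained from Lemmas~\ref{lem:correct}
and~\ref{lem:time}. It implies the main theorem of~\cite{MT}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an SMTI instance with $n$ men
and $n$ women, outputs a weakly stable matching of maximum cardinality in
$O^*(6.75^n)$ time.
\end{theorem}

The algorithm builds a list of vectors, adding one man at a time and discarding
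duplicates, and then solves one bipartite matching problem per vector. The new
ingredient is Lemma~\ref{lem:count}, a short induction showing that the list
never has more than $\binom{3n}{n}$ entries. The only algorithmic result we
import is that a maximum-weight matching in a bipartite graph can be found in
polynomial time~\cite{Kuhn,Munkres}.

\bigskip
\noindent
{\bf Related work.}
The closest work is~\cite{MT}, and we take from it the idea of recording, for
each woman, the best man who prefers her to his own partner, and solving a
matching problem for each such record. Our cutoff-vectors are the ranks of the
men chosen by their selectors, and our Lemma~\ref{lem:cutoff} is a streamlined
counterpart of their Lemmas 2--4. The numbers $d_m$ in our counting argument
are analogous to their hospital capacities. Describing stability by cutoffs
that the two sides impose on each other is an older idea; see
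Adachi~\cite{Adachi}, Fleiner~\cite{Fleiner}, and Azevedo and
Leshno~\cite{AL}.

Karlin, Oveis Gharan and Weber~\cite{KOW} first proved that an instance with
strict preferences has $2^{O(n)}$ stable matchings. The analysis in~\cite{MT}
uses the bound $O(3.55^n)$ stated by Palmer and P\'alv\"olgyi~\cite{PP}.
Kawarabayashi, Wada and Yoneda~\cite{KWY} report that a numerical evaluation
in~\cite{PP} supports only a base of about $4.01$, and they prove the stronger
bound $2.999^n$. Substituting their bound into~\cite{MT} gives
$O^*(19.93^n)$ time. Our proof is independent of all these results.

Our counting argument deletes an element of small average degree and counts the
ways to put it back. This strategy comes from combinatorial geometry, where
Santos and Seidel~\cite{SS} used it for triangulations and Ackerman, Barequet
and Pinter~\cite{ABP} for rectangulations.

\section{Basic definitions}

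Put $R=\{1,\ldots,n,\infty\}$, and let the minimum of the empty set be
$\infty$. An instance consists of a set $U=\{m_1,\ldots,m_n\}$ of men, a set
$V$ of $n$ women, a set $E\subseteq U\times V$ of acceptable pairs, and
\emph{ranks} $p_m(w),p_w(m)\in\{1,\ldots,n\}$ for each $(m,w)\in E$. Here
$p_m(w)$ is the rank that $m$ gives to $w$, and $p_w(m)$ is the rank that $w$
gives to $m$. Lower ranks are preferred, and equal ranks express ties. For
$(m,w)\notin E$ we set $p_m(w)=p_w(m)=\infty$.

A \emph{matching} is a set $M\subseteq E$ of disjoint pairs. For
$v\in U\cup V$, let $r_M(v)$ be the rank that $v$ gives to its partner in $M$,
with $r_M(v)=\infty$ if $v$ is unmatched. A pair $(m,w)\in U\times V$
\emph{blocks} $M$ if
\[
 p_m(w)<r_M(m)\quad\text{and}\quad p_w(m)<r_M(w).
\]
These inequalities force $(m,w)\in E\setminus M$, so this is the usual notion.
We call $M$ \emph{weakly stable} if no pair blocks it.

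\section{Description of the algorithm}

\subsection{Basic idea}

Suppose we knew the rank that each man obtains in an optimal matching. Each
woman would then need a partner at least as good as every man who prefers her
to what he obtains. This gives her a cutoff. There are $(n+1)^n$ ways to guess
the men's ranks, but they produce only single-exponentially many vectors of
cutoffs, and the cutoffs suffice to recover an optimal matching.

\subsection{Cutoff-vectors}

Let $S\subseteq U$. For $t\in R^S$, define the \emph{cutoff-vector}
$\Phi_t\in R^V$ by
\begin{equation}\label{eq:women}
 \Phi_t(w)=\min\{\,p_w(m) : m\in S,\ p_m(w)<t(m)\,\},
\end{equation}
and let $\X(S)=\{\Phi_t : t\in R^S\}$. The only member of $\X(\varnothing)$ is
$(\infty,\ldots,\infty)$.

Adding a man has a simple effect. For $y\in R^V$, $m\in U$ and $j\in R$, let
\[
 D(y,m,j)=\{\,w\in V : p_m(w)<j,\ p_w(m)<y(w)\,\},
\]
and let $y[m,j]$ be the vector obtained from $y$ by lowering $y(w)$ to $p_w(m)$
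for every $w\in D(y,m,j)$. If $t\in R^S$, $m\in S$, and $t'$ is the restriction
of $t$ to $S\setminus\{m\}$, then \eqref{eq:women} gives
\begin{equation}\label{eq:add}
 \Phi_t=\Phi_{t'}[m,t(m)].
\end{equation}
Hence $\X(S)=\{\,y[m,j] : y\in\X(S\setminus\{m\}),\ j\in R\,\}$ for every
$m\in S$.

\subsection{From a cutoff-vector to a matching}

Given $x\in R^V$, we also assign a cutoff to each man $m$, namely
\begin{equation}\label{eq:men}
 x(m)=\min\{\,p_m(w) : w\in V,\ p_w(m)<x(w)\,\}.
\end{equation}
A matching $M$ \emph{respects} $x$ if $r_M(v)\le x(v)$ for all $v\in U\cup V$.

Let $H_x$ be the bipartite graph on $U\cup V$ whose edges are the pairs
$(m,w)\in E$ with $p_m(w)\le x(m)$ and $p_w(m)\le x(w)$, and let
$Z_x=\{v\in U\cup V : x(v)<\infty\}$. Then a matching respects $x$ exactly when
it lies in $H_x$ and covers $Z_x$. Algorithm~\ref{alg} looks for a largest such
matching for every $x\in\X(U)$.

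\begin{algorithm}[H]
\caption{Solving \textsc{Max-SMTI} by listing cutoff-vectors}\label{alg}
\small
\noindent\textbf{Input:} an SMTI instance with $n$ men and $n$ women.
\begin{enumerate}[label=\arabic*:,leftmargin=2.8em,itemsep=1pt,parsep=0pt,topsep=2pt]
\item Set $L_0\gets\{(\infty,\ldots,\infty)\}$.
\item \textbf{For} $k=1,\ldots,n$, set
      $L_k\gets\{\,y[m_k,j] : y\in L_{k-1},\ j\in R\,\}$, removing duplicates.
\item \textbf{For each} $x\in L_n$, find a maximum-weight matching $M_x$ of
      $H_x$, where an edge with $i$ endpoints in $Z_x$ has weight $1+(n+1)i$.
\item \textbf{Return} a largest $M_x$ among those that cover $Z_x$.
\end{enumerate}
\end{algorithm}

By \eqref{eq:add}, we have $L_k=\X(\{m_1,\ldots,m_k\})$ for every $k$. In
particular, $L_n=\X(U)$.

\section{Correctness}

We first show that cutoff-vectors characterize weak stability.

\begin{lemma}\label{lem:cutoff}
A matching $M$ is weakly stable if and only if it respects some $x\in\X(U)$.
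\end{lemma}
\begin{proof}
Suppose that $M$ respects $x$, and let $(m,w)$ be a pair with $p_w(m)<r_M(w)$.
Then $p_w(m)<x(w)$, so \eqref{eq:men} gives $r_M(m)\le x(m)\le p_m(w)$. Thus
$(m,w)$ does not block $M$, and $M$ is weakly stable.

Conversely, suppose that $M$ is weakly stable. Put $t(m)=r_M(m)$ for all
$m\in U$, and let $x=\Phi_t$. Fix a woman $w$. Every man $m$ with
$p_m(w)<t(m)$ satisfies $r_M(w)\le p_w(m)$, because $(m,w)$ does not block $M$.
Taking the minimum over these men gives $r_M(w)\le x(w)$. Now fix a man $m$.
Every woman $w$ with $p_w(m)<x(w)$ satisfies $t(m)\le p_m(w)$, because
otherwise \eqref{eq:women} would give $x(w)\le p_w(m)$. Taking the minimum over
these women gives $r_M(m)=t(m)\le x(m)$. Hence $M$ respects $x$.
\end{proof}

\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg} is a weakly stable matching of maximum
cardinality.
\end{lemma}
\begin{proof}
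If $M_x$ covers $Z_x$, then it respects $x$ and is weakly stable by
Lemma~\ref{lem:cutoff}. Now let $M^*$ be an optimal solution. By the same
lemma, there is an $x\in L_n$ such that $M^*$ lies in $H_x$ and covers $Z_x$.
A matching $M$ of $H_x$ that covers $z$ vertices of $Z_x$ has weight
$|M|+(n+1)z$. Since $|M|\le n$, the matching $M_x$ maximizes $z$ first and
$|M|$ second. Comparing it with $M^*$, we see that $M_x$ covers $Z_x$ and that
$|M_x|\ge|M^*|$.
\end{proof}

\section{Running time}

It remains to bound the lengths of the lists $L_k$.

\begin{lemma}\label{lem:count}
If $S\subseteq U$ and $|S|=k$, then $|\X(S)|\le\binom{2n+k}{k}$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is clear. Let $k\ge1$ and
$N=|\X(S)|$. For each $x\in\X(S)$, fix one $t\in R^S$ with $x=\Phi_t$. For
$m\in S$, let $x^m\in\X(S\setminus\{m\})$ be the cutoff-vector of the
restriction of this $t$ to $S\setminus\{m\}$, and let $d_m(x)$ be the number of
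women $w$ with $x(w)\ne x^m(w)$. We make two observations.

\begin{enumerate}[label=(\alph*)]
\item \emph{For each $x$, we have $\sum_{m\in S}d_m(x)\le n$.}
Deleting $m$ changes the minimum in \eqref{eq:women} only if $m$ is the unique
man attaining it. So each woman is counted for at most one man.

\item \emph{For each $m$, the vector $x$ is determined by $x^m$ and $d_m(x)$.}
By \eqref{eq:add}, $x=x^m[m,j]$ for some $j$, and then
$d_m(x)=|D(x^m,m,j)|$. The sets $D(x^m,m,j)$, $j\in R$, are nested, so each is
determined by its size. This set and $x^m$ determine $x$.
\end{enumerate}

By (a), there is a man $m\in S$ with $\sum_{x\in\X(S)}d_m(x)\le nN/k$. Fix him,
and partition $\X(S)$ into classes according to the value of $x^m$. Let
$s_1,\ldots,s_q$ be the sizes of the classes, so that
$q\le|\X(S\setminus\{m\})|$. By (b), the values $d_m(x)$ within a class are
distinct nonnegative integers. The sum of $2d_m(x)+1$ over the $i$th class is
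therefore at least $1+3+\cdots+(2s_i-1)=s_i^2$. By the Cauchy--Schwarz
inequality,
\[
 \frac{N^2}{q}\le\sum_{i=1}^q s_i^2
 \le\sum_{x\in\X(S)}\bigl(2d_m(x)+1\bigr)\le\frac{2n+k}{k}\,N .
\]
The induction hypothesis now yields
\[
 N\le\frac{2n+k}{k}\,q\le\frac{2n+k}{k}\binom{2n+k-1}{k-1}=\binom{2n+k}{k}.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
The running time of Algorithm~\ref{alg} is $O^*(6.75^n)$.
\end{lemma}
\begin{proof}
The binomial theorem gives $\binom{3n}{n}2^{2n}\le(1+2)^{3n}$. Together with
Lemma~\ref{lem:count}, this shows that for $0\le k\le n$,
\[
 |L_k|\le\binom{2n+k}{k}\le\binom{3n}{n}\le\Bigl(\frac{27}{4}\Bigr)^n=6.75^n .
\]
Each of the $n$ rounds of line 2 generates $(n+1)|L_{k-1}|$ vectors and removes
duplicates by sorting, which takes $O^*(6.75^n)$ time. Lines 3 and 4 take
polynomial time for each $x\in L_n$.
\end{proof}

\begin{remark*}
Although Theorem~\ref{thm:main} does not require it, reverse search~\cite{AF}
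reduces the space to a polynomial. Let $k\ge1$ and $x=\Phi_t\in L_k$, and put
$u(m)=x(m)$ for $m\in\{m_1,\ldots,m_k\}$. Then $\Phi_u\ge x$ coordinatewise by
\eqref{eq:men}. Also $t\le u$, as in the proof of Lemma~\ref{lem:cutoff}, so
$\Phi_u\le x$. Hence $\Phi_u=x$. Define the parent of $x$ to be
$\Phi_{u'}\in L_{k-1}$, where $u'$ omits the entry of $m_k$ from $u$. The
parent is computable from $x$ and $k$ in polynomial time, and by \eqref{eq:add}
the children of $y\in L_{k-1}$ are among the $n+1$ vectors $y[m_k,j]$. A
depth-first traversal of this tree visits each member of each $L_k$ once,
without storing the lists.
\end{remark*}

\section*{Use of generative AI}
The proof and the text of this paper were produced by an AI system, Claude
(Anthropic).

\end{document}
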